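\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\Omega}
\newcommand{\Pt}{\widetilde{P}}
\newcommand{\cd}{\overline{\Delta}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Non-equivalence of $(P)$ and $(\Pt)$]{Analytic discs, covering
spaces, and non-equivalence of properties $(P)$ and $(\Pt)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that McNeal's property $(\Pt)$ is strictly weaker than Catlin's
property $(P)$. For every $n\geq 2$ there is a smooth bounded
pseudoconvex domain in $\C^n$, with a plurisubharmonic defining
function, that satisfies $(\Pt_1)$ but none of
$(P_1),\dots,(P_{n-1})$. We also show that the two properties, which
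agree on Hartogs domains in $\C^2$, differ on complete Hartogs domains
in every higher dimension.
\end{abstract}

\maketitle

\section{Introduction and results}

Let $N_q$ be the $\overline{\partial}$-Neumann operator on $(0,q)$-forms
of a bounded pseudoconvex domain $\D\subset\C^n$ with smooth boundary.
Compactness of $N_q$ implies global regularity (\cite{KN}), and much
work has gone into finding conditions on the boundary that guarantee
it; see \cite{FS01} and Chapter 4 of \cite{St}. The two standard
conditions come from potential theory. Both ask for functions whose
complex Hessians are arbitrarily large at the boundary, and they differ
only in how these functions are normalized. This paper is concerned
with whether that difference matters.

For a real $C^2$ function $u$, write
$L_u(\xi)=\sum u_{z_j\bar z_k}\xi_j\bar\xi_k$ and
$\partial u(\xi)=\sum u_{z_j}\xi_j$. Catlin (\cite{C84}) normalizes the
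size of the functions. The domain has property $(P_q)$ if for every
$M>0$ there are a neighborhood $W$ of $b\D$ and a function
$\lambda\in C^2(W\cap\D)$, with $0\leq\lambda\leq 1$, such that the sum
of the $q$ smallest eigenvalues of $L_\lambda$ is at least $M$. The
case $q=1$ is property $(P)$; Sibony (\cite{Si}) studied it under the
name $B$-regularity. McNeal (\cite{McN}) normalizes the gradient
instead, measuring it in the metric given by the Hessian. The domain
has property $(\Pt_1)$, or $(\Pt)$, if for every $M>0$ there is a
function $\lambda$, smooth near $\overline{\D}$, such that for all
$\xi\in\C^n$
\begin{equation}\label{tilde}
|\partial\lambda(\xi)|^2\leq L_\lambda(\xi)\ \text{ on }\overline{\D},
\qquad L_\lambda(\xi)\geq M|\xi|^2\ \text{ on }b\D .
\end{equation}
There is a version $(\Pt_q)$ for each form level, and \eqref{tilde}
implies all of them. The definitions in the literature vary slightly as
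to where $\lambda$ has to be defined. Because we will verify $(\Pt_1)$
and refute $(P_q)$, we have chosen the most demanding form of the first
and the least demanding form of the second.

It is known that $(P_q)$ implies $(P_{q+1})$ and $(\Pt_q)$, and that
$(\Pt_q)$ implies compactness of $N_q$ (\cite{McN,St}). Whether
$(\Pt_q)$ implies $(P_q)$ has been an open question since McNeal's
paper (see the discussion in \cite{St}). The answer is yes on convex
domains (\cite{FS98}) and on Hartogs domains in $\C^2$
(\cite{FS02,CF}), where both properties are in fact equivalent to
compactness. Recently, Wang, Yuan, and Zhang (\cite{WYZ}) showed that
$N_1$ can be compact although the boundary contains an analytic disc.
A disc rules out $(P_1)$ and $(\Pt_1)$ alike, so their example does not
separate the two. We show that the answer is no, in every dimension
$n\geq 2$ and on every form level $q\leq n-1$.

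\begin{theorem}\label{main}
For every $n\geq 2$ there is a smooth bounded pseudoconvex domain
$\D\subset\C^n$, with a plurisubharmonic defining function, that
satisfies $(\Pt_1)$ but not $(P_{n-1})$. In particular, $(\Pt_q)$ holds
and $(P_q)$ fails on $\D$ for all $q$ with $1\leq q\leq n-1$.
\end{theorem}

The same construction shows that the equivalence on Hartogs domains is
special to dimension two.

\begin{corollary}\label{hartogs}
For every $n\geq 3$ there is a smooth bounded pseudoconvex complete
Hartogs domain in $\C^n$ that satisfies $(\Pt_1)$ but not $(P_{n-2})$.
\end{corollary}

\emph{Remark 1.} Property $(P_n)$ holds on every smooth bounded domain.
Theorem \ref{main} therefore says that the strongest of McNeal's
conditions does not imply the weakest nontrivial one of Catlin's.
\medskip

One of our tools is a variant of the normal form that \c{S}ahuto\u{g}lu and
Straube use to prove noncompactness (\cite{SS}, Lemma 1, which builds
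on \cite{BF}). Near a point of a complex manifold in the boundary, they
find holomorphic coordinates in which the manifold is a coordinate
plane and the real normal is constant along it. The domain then
contains a product with the manifold as one factor. We build an exact
version of this normal form into each stage of an iteration, and we
exploit the fact that it is only local. In the product coordinates, we
perturb the defining function by a subharmonic function of the manifold
variables. Restoring the normal form takes a harmonic conjugate, and
this exists only on a covering space. So the new boundary contains a
piece of a covering of the old manifold, punctured at points of our
choice. Repeated many times, this makes the Poincar\'e metric of the
manifold as large as we please, which is what $(\Pt)$ needs. But points
are polar, so the punctures do almost nothing to harmonic measure, and
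the obstruction to $(P)$ survives.

The outcome is the following proposition. Denote by $\Delta(a)$ the
disc of radius $a$ about $0\in\C$, set $\Delta=\Delta(1)$, and put
\[
I(G)=\frac{1}{2\pi}\int_0^{2\pi}|G(e^{i\theta})|^2\,d\theta .
\]
On a polydisc centered at $0$, with coordinates $\tau_1,\dots,\tau_n$
scaled to range over $\Delta$, the Poincar\'e metric is
$H=\sum_{i}|d\tau_i|^2/(1-|\tau_i|^2)^2$.

\begin{proposition}\label{prop}
Let $n\geq 2$ and $m=n-1$. There is a smooth plurisubharmonic
exhaustion function $r$ on $\C^n$ such that the sets $\{r<c\}$,
$c\geq 0$, are nonempty and connected, $dr\neq 0$ on $\{r\geq 0\}$, and
the following holds. For every $\delta>0$ there are numbers $a>1$ and
$\eta>0$, and a biholomorphic map
\[
\Phi(\zeta,w)=\bigl(G(\zeta_1),\dots,G(\zeta_m),h(\zeta)+w\bigr)
\]
from $\Delta(a)^m\times\Delta(\eta)$ onto an open set $U\subset\C^n$,
such that
\begin{itemize}
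\item[(a)] $r$ is strictly plurisubharmonic outside a compact subset of
$U$;
\item[(b)] $|d\Phi|^2\leq\delta^2H$;
\item[(c)] $G(0)=0$, $|G|\leq 1$ on $\cd$, and $I(G)\geq 1-1/(2m)$;
\item[(d)] for some $t\in(0,\eta)$, we have
$-\delta<r(\Phi(\zeta,-t))<0$ for all $\zeta\in\cd^m$.
\end{itemize}
\end{proposition}

We deduce Theorem \ref{main} and Corollary \ref{hartogs} from the
proposition in section 2, and prove the proposition in section 3.
Several ingredients have well known antecedents. Perforating a Levi
flat piece of the boundary is the method of Matheos (\cite{M}), and
fluxes through small holes are central in \cite{CF}. Nesting thin
neighborhoods of many-sheeted Riemann surfaces is how Wermer
(\cite{W}) builds hulls without analytic structure. Inner functions
with small derivative in the Poincar\'e metric are studied in
\cite{Sm,AAN}, and our use of covering maps to produce them comes from
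that circle of ideas.
\medskip

\emph{Remark 2.} On the domain in Theorem \ref{main}, all $N_q$ are
compact, by McNeal's theorem. Yet by Th\'eor\`eme 2.1 in \cite{Si},
some continuous function on the boundary has no plurisubharmonic
extension that is continuous on $\overline{\D}$. The boundary contains
no analytic disc, since $(\Pt_1)$ holds. When $n=2$, it then follows
from Proposition 1 in \cite{SS} (due to Catlin in this dimension) that
the plurisubharmonic hull of a compact subset of $\overline{\D}$ contains
no new boundary points.

\section{Proofs of Theorem \ref{main} and Corollary \ref{hartogs}}

Let $r$ be the function from Proposition \ref{prop}, and set
$\D=\{r<0\}$. This is a smooth bounded pseudoconvex domain.

We first verify $(\Pt_1)$. Fix $M>0$, choose $\delta$ with
$8nM\delta^2\leq 1$, and take the corresponding map $\Phi$. We view
$\tau_i=\zeta_i/a$, $i\leq m$, and $\tau_n=w/\eta$ as coordinates on
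$U$, and set
\[
\mu=-\frac{1}{2n}\sum_{i=1}^n\log(1-|\tau_i|^2),\qquad
\beta=e^{-\mu}.
\]
Then $L_\mu=H/(2n)$, and the Cauchy--Schwarz inequality gives
$|\partial\mu|^2\leq H/(4n)$. In view of (b),
\[
-L_\beta(\xi)=\beta\bigl(L_\mu(\xi)-|\partial\mu(\xi)|^2\bigr)
\geq\frac{\beta}{4n\delta^2}|\xi|^2\geq 2M\beta|\xi|^2
\quad\text{on } U.
\]
By (a), there is an open set $O\Subset U$ such that $r$ is strictly
plurisubharmonic at every point outside $O$. Choose
$\chi\in C_0^\infty(U)$ with $0\leq\chi\leq 1$ and $\chi=1$ on $O$, and
put $u=\chi\beta+\inf_O\beta$. This function is smooth on $\C^n$, and
$0<u\leq 2$. On any given closed ball, and for all sufficiently small
$\varepsilon>0$,
\begin{equation}\label{key}
L_r(\xi)-\varepsilon L_u(\xi)\geq M\varepsilon u|\xi|^2 .
\end{equation}
Indeed, on $O$ we have $L_r\geq 0$, $L_u=L_\beta$, and $u\leq 2\beta$.
On the rest of the ball, $L_r$ is uniformly positive definite.

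Take the ball to contain $\overline{\D}$. The function
$v=\varepsilon u-r$ is positive near $\overline{\D}$, and
$\lambda=-\log v$ satisfies
\[
L_\lambda(\xi)=|\partial\lambda(\xi)|^2
+\frac{L_r(\xi)-\varepsilon L_u(\xi)}{v}.
\]
By \eqref{key}, the last term is nonnegative on $\overline{\D}$. On
$b\D$, where $v=\varepsilon u$, it is at least $M|\xi|^2$. This proves
\eqref{tilde}.

We now show that $(P_m)$ fails, where $m=n-1$. Suppose that $M$, $W$,
and $\lambda$ are as in the definition of this property. Choose
$\delta$ so small that $\{-\delta<r<0\}\subset W$, and take the
corresponding $\Phi$ and $t$. By (d), the embedding
$\iota(\zeta)=\Phi(\zeta,-t)$ maps $\cd^m$ into $W\cap\D$. For a
function $F$ on $\Delta^m$, let $TF$ be the trace of $L_F$ with respect
to the metric $|d\iota|^2$. The operator $T$ is elliptic and has no
lower order terms. The trace of a Hermitian form on an $m$-dimensional
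subspace is at least the sum of its $m$ smallest eigenvalues. Therefore
$T(\lambda\circ\iota)\geq M$.

Let $k$ be the Poisson integral of the boundary values of $|G|^2$,
minus $|G|^2$. By (c), $0\leq k\leq 1$ and $k(0)=I(G)$; moreover, $k=0$
on $b\Delta$. Put
\[
F(\zeta)=k(\zeta_1)+\dots+k(\zeta_m)-(m-1).
\]
Then $F\leq 0$ on the topological boundary of $\Delta^m$, and
$F(0)\geq 1/2$. Also
\[
L_F(\xi)=-\sum_{i=1}^m|G'(\zeta_i)\xi_i|^2\geq-|d\iota(\xi)|^2,
\]
so that $TF\geq-m$. Hence $T\bigl(\lambda\circ\iota+(M/m)F\bigr)\geq 0$,
and the maximum principle yields
\[
\frac{M}{2m}\leq\lambda(\iota(0))+\frac{M}{m}F(0)\leq 1 .
\]
So no such $\lambda$ exists when $M>2m$. This proves Theorem
\ref{main}.
\medskip

For Corollary \ref{hartogs}, apply Proposition \ref{prop} in
$\C^{n-1}$, so that now $m=n-2$. Set
\[
\widetilde r(z',z_n)=r(z')+|z_n|^2-1,\qquad
\widetilde\D=\{\widetilde r<0\}.
\]
This is a bounded pseudoconvex complete Hartogs domain over $\{r<1\}$.
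Its boundary is smooth because $dr\neq 0$ on $\{r=1\}$. Apply
\eqref{key} on a ball that contains the base. If also
$2M\varepsilon\leq 1$, we obtain
$L_{\widetilde r}(\xi)-\varepsilon L_u(\xi)\geq M\varepsilon u|\xi|^2$
for $\xi\in\C^n$. As before, $-\log(\varepsilon u-\widetilde r)$
satisfies \eqref{tilde}. Finally, $\widetilde r(z',1)=r(z')$. So the
maximum principle argument applies to the embeddings
$\zeta\mapsto(\Phi(\zeta,-t),1)$, and it shows that $(P_{n-2})$ fails
on $\widetilde\D$.

\section{Proof of Proposition \ref{prop}}

We use freely the basic theory of Stein manifolds, including the
Oka--Weil approximation theorem (\cite{H}, Chapter 5). Stein manifolds
need not be connected. Fix a smooth convex function $\kappa$ on the real
line that vanishes on $(-\infty,0]$ and has positive derivative on
$(0,\infty)$. The first lemma is standard (compare \cite{C80,Si}).

\begin{lemma}\label{vanish}
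Let $X$ be a holomorphically convex compact subset of a Stein manifold
$\Sigma$. Then there is a smooth plurisubharmonic function $\psi$ on
$\Sigma$ that vanishes on $X$ and is strictly plurisubharmonic on
$\Sigma\setminus X$.
\end{lemma}

Given $x\notin X$, choose $g\in\mathcal{O}(\Sigma)$ with
$|g(x)|>1>\max_X|g|$. Adding a small multiple of a smooth strictly
plurisubharmonic function to $|g|^2-1$ gives a strictly
plurisubharmonic function $u_x$ that is negative on $X$ and positive at
$x$. Countably many of the sets $\{u_x>0\}$ cover $\Sigma\setminus X$.
The sum of the corresponding functions $\kappa\circ u_x$, with
sufficiently small positive coefficients, is the function required in
Lemma \ref{vanish}.
\medskip

We next describe the normal form that will be carried through the
construction. A \emph{domain over} $\C^m$ will mean a Stein manifold
$Y$ with a locally biholomorphic map $\pi:Y\to\C^m$. Let $E\subset Y$
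be compact, and let $r$ be a smooth plurisubharmonic function on
$\C^n$. A \emph{product chart for $r$ along $E$} is a map
\[
\Phi:S\times\Delta(\eta)\to\C^n,\qquad
\Phi(x,w)=(\pi(x),h(x)+w),
\]
where $S\subset Y$ is a Stein open neighborhood of $E$ and
$h\in\mathcal{O}(S)$, such that
\begin{itemize}
\item[(i)] $\Phi$ is injective, and $|dh|\leq c|d\pi|$ on $S$ for some
constant $c<1$;
\item[(ii)] $r(\Phi(x,w))=\re w$ in a neighborhood of $E\times\{0\}$;
\item[(iii)] $r$ is strictly plurisubharmonic outside a compact subset
of the image of $\Phi$.
\end{itemize}
Such a map is biholomorphic onto its image, and it is also a product
chart along any compact subset of $E$. By (ii), near $E\times\{0\}$ the
complex manifold $\{w=0\}$ lies in $\{r=0\}$, and in these coordinates
the real normal along it is constant, as in Lemma 1 of \cite{SS}.

For $f\in\mathcal{O}(Y)$, set
\[
Y_f=\{(x,s)\in Y\times\C: f(x)e^s=1\},\qquad p(x,s)=x .
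\]
This is a closed submanifold of $Y\times\C$, hence Stein, and $p$ is a
covering map onto $\{f\neq 0\}$. We regard $Y_f$ as a domain over
$\C^m$ by means of $\pi\circ p$. The following lemma is the main step:
an arbitrarily small perturbation of $r$ moves a product chart from $Y$
to $Y_f$.

\begin{lemma}\label{step}
Let $\Phi:S\times\Delta(\eta)\to U$ be a product chart for $r$ along
$E\subset Y$, with image $U$. Assume that $f\in\mathcal{O}(Y)$ has no
zeros on $E$. Let $Y'$ be a component of $Y_f$, and let $E'\subset Y'$
be compact, with $p(E')\subset E$. Then, for any $k\in\mathbb{N}$ and
$\delta>0$, there are a smooth plurisubharmonic function $r'$ on $\C^n$
and a product chart $\Phi':S'\times\Delta(\eta')\to\C^n$ for $r'$ along
$E'$ such that
\begin{itemize}
\item[(1)] $r'-r\in C_0^\infty(U)$ and $\|r'-r\|_{C^k}<\delta$;
\item[(2)] the image of $\Phi'$ is contained in $U$, and
$\eta'<\delta$.
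\end{itemize}
If $E'$ is holomorphically convex in $Y'$, then $S'$ may be taken to be
any sufficiently small Stein open neighborhood of $E'$.
\end{lemma}

To prove the lemma, let $V=p^{-1}(S)\subset Y_f$. This is a closed
submanifold of $S\times\C$, and $V\cap Y'$ is open and closed in $V$.
So the $\mathcal{O}(V)$-hull $B$ of $E'$ is a compact subset of
$V\cap Y'$, and $B=E'$ when $E'$ is holomorphically convex in $Y'$. Fix
any Stein open set $S'$ with $B\subset S'\Subset V\cap Y'$. Fix also an
$\mathcal{O}(V)$-convex compact set $A\subset S'$ that contains $B$ in
its interior. Let $\varphi$ be a smooth plurisubharmonic function on
$Y$ that equals $\log|f|$ near $E$; a regularized maximum of $\log|f|$
and a large negative constant will do. We use $\Phi$ to identify $U$
with $S\times\Delta(\eta)$. Choose a compact set $C\subset U$ that
contains $p(S')\times\Delta(\eta/2)$ and outside of which $r$ is
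strictly plurisubharmonic. Let $\chi\in C_0^\infty(U)$ equal $1$ on an
open neighborhood $O$ of $C$.

For $\varepsilon>0$, consider the function $F(x,w)=f(x)e^{w/\varepsilon}$
on $S\times\C$ and the map
\[
\Psi:V\times\Delta(2\varepsilon)\to S\times\C,\qquad
\Psi((x,s),w)=(x,\varepsilon s+w).
\]
We have $F\circ\Psi=e^{w/\varepsilon}$, and the exponential function is
injective on $\Delta(2)$. Thus $w$, and then $s$, can be recovered from
$\Psi((x,s),w)$. It follows that $\Psi$ is biholomorphic onto the open
set $Q=F^{-1}(\exp\Delta(2))$. Put
\[
X=\Psi\bigl(A\times\overline{\Delta(\varepsilon)}\bigr).
\]
We claim that $X$ is holomorphically convex in $S\times\C$. The set
$F(X)=\exp\cd$ is a closed Jordan region, so it is polynomially convex.
The $\mathcal{O}(S\times\C)$-hull $\widehat X$ of $X$ therefore lies in
$F^{-1}(\exp\cd)\subset Q$. By the Oka--Weil theorem, every function in
$\mathcal{O}(Q)$ is a uniform limit on $\widehat X$ of functions in
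$\mathcal{O}(S\times\C)$. Consequently, $\widehat X$ is contained in
the $\mathcal{O}(Q)$-hull of $X$. That hull is $X$ itself, because
$A\times\overline{\Delta(\varepsilon)}$ is holomorphically convex in
$V\times\Delta(2\varepsilon)$. This proves the claim.

Let $\psi$ be the function that Lemma \ref{vanish} provides for
$X\subset S\times\C$, and define
\[
r'=r+\chi\cdot(\varepsilon\varphi+\varepsilon'\psi),\qquad
\Phi'=\Phi\circ\Psi\ \text{ on }S'\times\Delta(2\varepsilon).
\]
We first choose $\varepsilon$ small; this determines $X$ and $\psi$.
Then we choose $\varepsilon'>0$ small. The function $s$ is bounded on
$S'$. So for small $\varepsilon$, the map $\Psi$ takes
$S'\times\Delta(2\varepsilon)$ into $p(S')\times\Delta(\eta/2)\subset C$.
Thus $\Phi'$ is defined and injective, and (1) and (2) hold, with
$\eta'=2\varepsilon$. The map $\Phi'$ has the required form, with
$h'=h\circ p+\varepsilon s$. Since $S'\Subset V$, the bound in (i)
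persists for small $\varepsilon$.

On $O$, the function $r'$ is a sum of plurisubharmonic functions, and
it is strictly plurisubharmonic off $X$, because $\psi$ is. On the
compact set $\operatorname{supp}\chi\setminus O$, the function $r$ is
strictly plurisubharmonic, and so is $r'$ when $\varepsilon$ and
$\varepsilon'$ are small. Outside the support of $\chi$, we have
$r'=r$. So $r'$ is plurisubharmonic on $\C^n$, and (iii) holds, with
the compact set $X$.

Finally, if $\varepsilon$ is small, then $\Psi(E'\times\{0\})$ lies in
the neighborhood of $E\times\{0\}$ where (ii) holds for $r$. For
$((x,s),w)$ near $E'\times\{0\}$, we have at the point $\Psi((x,s),w)$
that $\chi=1$, $\psi=0$, and $\varphi=\log|f(x)|=-\re s$. Hence
\[
r'(\Phi'((x,s),w))=\re(\varepsilon s+w)-\varepsilon\re s=\re w .
\]
This is (ii) for $r'$, and Lemma \ref{step} is proved.
\medskip

Lemma \ref{step} only produces cyclic coverings, whereas we want a
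large piece of a universal covering. The next lemma shows that finitely
many cyclic steps suffice. Its proof uses immersions of graphs in the
manner of \cite{Sta}.

\begin{lemma}\label{tower}
Let $R_1$ be a connected open Riemann surface, and let
$g_1:\cd\to R_1$ be a continuous map whose lift to the universal
covering is injective. Then there are Riemann surfaces $R_1,\dots,R_l$
such that each $R_{i+1}$ is a component of $(R_i)_{f_i}$ for a zero
free function $f_i\in\mathcal{O}(R_i)$, and $g_1$ has an injective lift
to $R_l$.
\end{lemma}

Write $R_1=\widetilde R/\Gamma$, with $\widetilde R$ the universal
covering. The group $\Gamma$ is free, since $R_1$ is an open surface.
Let $D\subset\widetilde R$ be the image of the lift of $g_1$. The set
$\Lambda$ of all $\gamma\in\Gamma\setminus\{1\}$ with
$\gamma D\cap D\neq\emptyset$ is finite. If a subgroup $\Gamma'$ does
not meet $\Lambda$, then the induced lift to $\widetilde R/\Gamma'$ is
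injective.

Let $\mathcal{T}$ be the Cayley tree of $\Gamma$ with respect to a free
basis, and let $\mathcal{T}_0$ be a finite subtree that contains the
vertices in $\Lambda\cup\{1\}$. Start with $\Gamma_1=\Gamma$. Suppose
that $\Gamma_i$ has been chosen and that the projection
$\mathcal{T}_0\to\mathcal{T}/\Gamma_i$ is not injective. This
projection is locally injective, so its image $\mathcal{G}_i$ is not a
tree. Pick an edge that lies on a simple cycle in $\mathcal{G}_i$.
Counting, with signs, how often a loop crosses this edge defines a
homomorphism
$c_i:\Gamma_i\cong\pi_1(\mathcal{T}/\Gamma_i)\to\Z$. Put
$\Gamma_{i+1}=\ker c_i$. The cycle has no closed lift to
$\mathcal{T}/\Gamma_{i+1}$, so the surjection
$\mathcal{G}_{i+1}\to\mathcal{G}_i$ is not an isomorphism. The total
number of vertices and edges of $\mathcal{G}_i$ therefore increases
strictly with $i$. It cannot exceed that of $\mathcal{T}_0$. Hence for
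some $l$ the tree $\mathcal{T}_0$ injects into $\mathcal{T}/\Gamma_l$,
and then $\Gamma_l\cap\Lambda=\emptyset$.

Set $R_i=\widetilde R/\Gamma_i$. Open Riemann surfaces are Stein, so
$H^1(R_i,\mathcal{O})=0$. By the exponential sequence, $c_i$ is the
winding number homomorphism of a zero free function
$f_i\in\mathcal{O}(R_i)$. Each component of $(R_i)_{f_i}$ is the
covering of $R_i$ that corresponds to $\ker c_i$, that is, $R_{i+1}$.
This proves Lemma \ref{tower}.
\medskip

The last lemma selects the punctures.

\begin{lemma}\label{inner}
Let $G$ be holomorphic near $\cd$, and let $\delta>0$. There are a
finite set $Z\subset\Delta\setminus\{0\}$ and a number $\rho\in(0,1)$
such that the universal covering $\sigma:\Delta\to\Delta\setminus Z$,
normalized by $\sigma(0)=0$, satisfies
\[
\sup_{\zeta\in\Delta}\,(1-|\zeta|^2)|(G\circ\sigma)'(\zeta)|\leq\delta,
\qquad I\bigl(G(\sigma(\rho\,\cdot))\bigr)\geq I(G)-\delta .
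\]
\end{lemma}

By the Bloch--Landau theorem, $\sigma(\Delta)$ contains a disc of
radius $c(1-|\zeta|^2)|\sigma'(\zeta)|$ for each $\zeta$, where $c>0$
is an absolute constant. Since $G'$ is bounded on $\Delta$, the first
inequality holds once $Z$ is sufficiently dense in $\Delta$. Fix such a
set $Z$. The bounded function $\sigma$ has radial limits almost
everywhere. None of them lies in $\Delta\setminus Z$, because $\sigma$
is a covering map. By the uniqueness theorem of F. and M. Riesz, they
lie in $Z$ only on a set of measure zero. So they have modulus one
almost everywhere. Let $\mathcal{P}$ be the Poisson integral of the
boundary values of $|G|^2$. The mean of the harmonic function
$\mathcal{P}\circ\sigma$ over $|\zeta|=\rho$ is
$\mathcal{P}(0)=I(G)$. As $\rho\to 1$, the functions
$(\mathcal{P}-|G|^2)(\sigma(\rho e^{i\theta}))$ tend to zero boundedly
almost everywhere. This gives the second inequality for $\rho$ close to
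$1$, and Lemma \ref{inner} follows.
\medskip

We can now carry out the construction. Set
\[
r_0(z)=\re z_n+\kappa(|z|^2-n).
\]
This is a convex exhaustion function. It equals $\re z_n$ for
$|z|^2\leq n$ and is strictly plurisubharmonic for $|z|^2>n$. Put
$a_0=\eta_0=n$ and $G_0(\zeta)=\zeta$. The identity map $\Phi_0$ of
$U_0=\Delta(a_0)^m\times\Delta(\eta_0)$ is a product chart for $r_0$
along $\cd^m$. At $z^0=(0,\dots,0,-1)$ we have $r_0(z^0)=-1$, so
convexity gives $dr_0(z)(z-z^0)\geq r_0(z)+1$. Choose $t_0>0$ so small
that every smooth function $r$ with $r=r_0$ off $U_0$ and
$\|r-r_0\|_{C^1}\leq t_0$ satisfies
\begin{equation}\label{star}
r(z^0)<0,\qquad dr(z)(z-z^0)\geq r(z)+\tfrac12\quad\text{on }\C^n .
\end{equation}

Let $\delta_j=2^{-j}/(2m)$. For $j\geq 1$ we construct smooth
plurisubharmonic functions $r_j$, numbers $a_j>1$ and
$0<t_j<\eta_j<\delta_j$, locally univalent holomorphic functions $G_j$
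on $\Delta(a_j)$, and maps
\[
\Phi_j(\zeta,w)=\bigl(G_j(\zeta_1),\dots,G_j(\zeta_m),h_j(\zeta)+w\bigr)
\]
on $\Delta(a_j)^m\times\Delta(\eta_j)$, with the following properties.
\begin{itemize}
\item[(A)] $\Phi_j$ is a product chart for $r_j$ along $\cd^m$, its
image $U_j$ is contained in $U_{j-1}$, and
$r_j(\Phi_j(\zeta,-t_j))=-t_j$ for $\zeta\in\cd^m$.
\item[(B)] $r_j-r_{j-1}\in C_0^\infty(U_{j-1})$, and
$\|r_j-r_{j-1}\|_{C^j}\leq 2^{-j}\min(t_0,\dots,t_{j-1})$.
\item[(C)] $G_j(0)=0$, $|G_j|\leq 1$ on $\cd$,
$I(G_j)\geq I(G_{j-1})-\delta_j$, and
\[
a_j|G_j'(a_j\tau)|\leq\frac{\delta_j}{1-|\tau|^2},\qquad \tau\in\Delta .
\]
\end{itemize}
In (A), the polydisc $\Delta(a_j)^m$ is a domain over $\C^m$ by means
of the first $m$ components of $\Phi_j$.

Suppose that stage $j-1$ is complete. Apply Lemma \ref{inner} to
$G_{j-1}$ and $\delta_j$, and put
\[
g_0(\zeta)=\sigma(\rho\zeta),\qquad G_j=G_{j-1}\circ g_0,\qquad
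|\zeta|<1/\rho .
\]
Then (C) holds for any choice of $a_j\in(1,1/\rho)$. Let
$R_0=\Delta(a_{j-1})$, let $f_0$ be a polynomial with zero set $Z$, and
let $R_1$ be a component of $(R_0)_{f_0}$. Then $R_1$ is a covering of
$R_0\setminus Z$, and $g_0$ lifts to a map
$g_1:\Delta(1/\rho)\to R_1$. The inclusion of $\Delta\setminus Z$ in
$R_0\setminus Z$ induces an isomorphism of fundamental groups. Hence
the lift of $\sigma$ to the universal covering of $R_0\setminus Z$,
which is also that of $R_1$, is injective. Lemma \ref{tower} now
provides surfaces $R_1,\dots,R_l$, functions $f_1,\dots,f_{l-1}$, and
compatible lifts $g_i:\Delta(1/\rho)\to R_i$, with $g_l$ injective on
$\cd$. As $g_l$ is locally biholomorphic, it is injective on a slightly
larger disc. The complement of $g_l(\cd)$ in $R_l$ is connected and not
relatively compact. By Runge's theorem for open Riemann surfaces
(\cite{F}), $g_l(\cd)$ is holomorphically convex in $R_l$.

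The map $\Phi_{j-1}$ is a product chart for $r_{j-1}$ along
$g_0(\cd)^m\subset R_0^m$, and $f_0$ has no zeros on $g_0(\cd)$. Apply
Lemma \ref{step} successively with $f_0,\dots,f_{l-1}$, viewed as
functions of the first factor. Each application replaces the first
factor $R_i$ of the manifold by $R_{i+1}$, and the first factor
$g_i(\cd)$ of the compact set by $g_{i+1}(\cd)$. Then do the same in
each of the other factors. After $ml$ applications we have a function
$r_j$ and a product chart for it along $g_l(\cd)^m\subset R_l^m$. We
make the perturbations so small that (B) holds and $\eta_j<\delta_j$.
The set $g_l(\cd)^m$ is holomorphically convex in $R_l^m$. So in the
last application we may take $S'=g_l(\Delta(a_j))^m$, with $a_j>1$
close to $1$. Identifying $S'$ with $\Delta(a_j)^m$ by means of $g_l$
gives a map $\Phi_j$ of the required form. In view of (ii), (A) holds
for any sufficiently small $t_j>0$. This completes the induction.

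By (B), the functions $r_j$ converge in $C^\infty$ to a smooth
plurisubharmonic function $r$. It equals $r_0$ off $U_0$, so it is an
exhaustion function, and $\|r-r_0\|_{C^1}\leq t_0$. Now \eqref{star}
shows that $dr\neq 0$ on $\{r\geq 0\}$ and that the sets $\{r<c\}$,
$c\geq 0$, are starshaped with respect to $z^0$.

Given $\delta>0$, choose $j\geq 1$ with $2\delta_j<\delta$, and take
$\Phi=\Phi_j$ and $t=t_j$. The set $K$ where $r$ is not strictly
plurisubharmonic is closed. By (A) and (B), all derivatives of $r-r_j$
vanish off $U_j$. So (iii) gives $K\subset U_j\subset U_0$, and $K$ is
compact. This is (a). Write $z'=(z_1,\dots,z_m)$. By (i), we have
$|dz_n|\leq|dz'|+|dw|$ in the chart $\Phi_j$. Together with (C) and
$\eta_j<\delta_j$, this yields
\[
|d\Phi_j|^2\leq 3|dz'|^2+2|dw|^2\leq 3\delta_j^2H\leq\delta^2H,
\]
which is (b). Since $I(G_0)=1$ and $\sum_{i\geq 1}\delta_i=1/(2m)$, (c)
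follows from (C). Finally, (B) gives $|r-r_j|\leq t_j/2$, and therefore
\[
-\tfrac32t_j\leq r(\Phi_j(\zeta,-t_j))\leq-\tfrac12t_j,\qquad
\zeta\in\cd^m .
\]
Because $t_j<\delta_j$, this implies (d), and Proposition \ref{prop} is
proved.

\begin{thebibliography}{99}
\bibitem{M} P. Matheos, \emph{A Hartogs domain with no analytic discs
in the boundary for which the $\overline{\partial}$-Neumann problem is
not compact}, preprint, UCLA, 1997.
\end{thebibliography}

\end{document}
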